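\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\fo}{\Vdash}
\newcommand{\val}{\operatorname{val}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Card}{\mathrm{Card}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\ax}[1]{{\bf #1}}

\begin{document}

\title[Cardinality Is Undefinable in IZF]{Cardinality Is Undefinable in IZF,
Even for Sets with at Most Two Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In ZF every set has a cardinal number: another set, chosen so that two sets
have the same cardinal exactly when there is a bijection between them.
Scott's definition achieves this without the axiom of choice. We show that no
definition achieves it in intuitionistic set theory IZF. This remains true if
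parameters are allowed, if relativized dependent choice is assumed, and if
only sets with decidable equality and at most two elements are to be counted.
Adding cardinals of these sets as a primitive notion is not conservative.

The proof reduces the question to a single sentence, which we refute in a
Kripke model built from the ordinal definable sets of an Easton extension. We
also show that the weak choice principle WISC does provide cardinals for these
sets, and that under Powell's axiom of double complement, cardinals for all
sets imply excluded middle.
\end{abstract}

\maketitle

\section{Introduction}

The notion of cardinal number is as old as set theory. All that is required
of it is Hume's principle: each set $a$ has a cardinal $|a|$, and $|a| = |b|$
holds exactly when there is a bijection between $a$ and $b$. Classical set
theory can \emph{define} such an operation. With the axiom of choice, $|a|$ is
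the least ordinal equinumerous with $a$. Without it, one follows Scott
\cite{Sco55} and lets $|a|$ be the set of all sets of least rank equinumerous
with $a$. Scott's definition relies on Foundation. Gauntt \cite{Gau67} and
L\'evy \cite{Lev69} completed the classical picture by showing that
cardinality is undefinable once both Choice and Foundation are dropped.

Intuitionistic set theory IZF has Foundation, in the form of $\in$-induction,
together with full Separation, Collection and Power Set. Its ordinals,
however, are not linearly ordered, so neither classical definition works in
it. The loss of Scott's trick is a familiar inconvenience. In algebraic set
theory, for example, quotients of classes are supplied by an exact completion
\cite{BM08}. But the failure of the usual definitions leaves open whether some
other definition succeeds, and we know of no answer to this question in the
literature.

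We show that the answer is negative, and that the difficulty arises for very
simple sets. Call a set \emph{2-bounded} if equality on it is decidable and
among any three of its elements two are equal. We prove the following, where
the first two items assume that ZF is consistent.

\begin{enumerate}[$\bullet$]
\item It is consistent with IZF and relativized dependent choice that no
formula, even with parameters, defines cardinality on the 2-bounded sets.
\item A new function symbol satisfying Hume's principle for 2-bounded sets,
and allowed in the axiom schemes, is not a conservative addition to IZF.
\item The choice principle WISC makes cardinality definable, from a parameter,
on the 2-bounded sets.
\item In the presence of Powell's axiom of double complement \cite{Pow75},
cardinality for all sets implies excluded middle.
\end{enumerate}

The number two is optimal, since IZF defines cardinality for sets with at most
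one element. The last item has a short proof and already shows that there is
no definition covering \emph{all} sets. The first needs a different kind of
model, because the usual sheaf and realizability models inherit WISC from ZFC
\cite{BM14}.

The idea is simple. In a Kripke model, a set can be empty now and receive two
elements later. A bijection between two such sets has to be given now, before
their elements can be told apart. We let the sets available at a node be those
definable from certain parameters, and we arrange for a proper class of pairs
with no definable bijections between them. All the resulting sets eventually
have two elements, so their cardinals must eventually equal $|2|$. There are
too few such objects to go around.

Several ingredients come from earlier work. A proper class of generic pairs
whose elements can be interchanged goes back to Easton's proof that choice for
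sets does not give global choice \cite{Eas70}. Blass \cite{Bla83} studied
isomorphism types of families of pairs, and of torsors in general, as a
measure of the failure of choice. Failures of WISC in ZF are due to van den
Berg and Moerdijk \cite{BM14} and Karagila \cite{Kar14}. Our model is a
submodel of a full Kripke model of the kind used by Grayson \cite{Gra79} and by
Hendtlass and Lubarsky \cite{HL16}. Jeon and Hanson \cite{JH26} showed that
full Kripke models over linear orders satisfy double complement, and we use
linearity for the same purpose.

Section \ref{izf} fixes the axioms. Section \ref{cardinality} reduces
definability of cardinality to one sentence and proves the last two items
above. We construct the pairs in section \ref{pairs} and the Kripke model in
section \ref{semantics}. Section \ref{undefinability} combines them to prove
the first two items.

\section{IZF}\label{izf}

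The theory IZF is formulated in intuitionistic first-order logic with equality
and one relation symbol $\in$. Its axioms are Extensionality, Pairing, Union,
Power Set, Infinity and the following schemes, in which $\phi$ is any formula
and may have parameters.

\begin{enumerate}[$\bullet$]
\item \ax{Separation} The class $\{ x \in a \mid \phi(x) \}$ is a set.
\item \ax{Collection} If $\forall x \in a.\ \exists y.\ \phi(x, y)$, then
$\exists b.\ \forall x \in a.\ \exists y \in b.\ \phi(x, y)$.
\item \ax{$\in$-Induction} If $\forall a.\ ((\forall x \in a.\ \phi(x)) \to
\phi(a))$, then $\forall a.\ \phi(a)$.
\end{enumerate}

A set is \emph{inhabited} if it has an element. We write $a \approx b$ when
there is a bijection from $a$ to $b$, and $\Pow(a)$ for the power set of $a$.
We will consider four further principles, all of them theorems of ZFC.

\begin{enumerate}[$\bullet$]
\item \ax{DCom} (double complement) For every set $a$, the class $a^{\lnot
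\lnot} = \{ x \mid \lnot \lnot\, x \in a \}$ is a set.
\item \ax{RDC} (relativized dependent choice) If $\phi(a)$ and $\forall x.\
(\phi(x) \to \exists y.\ (\phi(y) \land \psi(x, y)))$, then there is a
function $f$ on $\omega$ such that $f(0) = a$ and, for all $i \in \omega$,
$\phi(f(i))$ and $\psi(f(i), f(i+1))$.
\item \ax{WISC} (weakly initial sets of covers) For every set $X$ there is a
set $W$ of surjections onto $X$ with the following property: for every
surjection $g$ onto $X$ there is a function $h$ such that $g \circ h \in W$.
\item \ax{AC} Every set of inhabited sets has a choice function.
\end{enumerate}

\section{Cardinality}\label{cardinality}

All arguments in this section are carried out in IZF.

\subsection{Cardinality operations}

\begin{definition}
A \emph{cardinality operation} on a class $\mathcal{C}$ is a class function $a
\mapsto |a|$ on $\mathcal{C}$ such that for all $a, b \in \mathcal{C}$,
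\[
|a| = |b| \quad \leftrightarrow \quad a \approx b.
\]
\end{definition}

We do not require that $|a| \approx a$. The operation may be given by a
formula with parameters, or by a new function symbol which is allowed in the
schemes of IZF. The proofs in this section apply to both cases.

\begin{definition}
A set $a$ is \emph{2-bounded} if
\[
\forall x, y \in a.\ (x = y \lor x \neq y) \quad \mbox{and} \quad
\forall x, y, z \in a.\ (x = y \lor x = z \lor y = z).
\]
\end{definition}

For a formula $\chi(a, z, \overline{w})$, let $\Card_\chi$ be the sentence
stating that for some $\overline{w}$, $\chi$ is the graph of a cardinality
operation on the 2-bounded sets. Let IZF$^\#$ be IZF with a new function
symbol $|\cdot|$, with the schemes extended to the new language, and with the
axiom that $|\cdot|$ is a cardinality operation on the 2-bounded sets.

On sets with at most one element, $|a| = \{ x \in 1 \mid a \mbox{ is
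inhabited} \}$ is a cardinality operation. One might hope to treat 2-bounded
sets similarly, by recording whether they have at least one element and
whether they have two. These truth values, however, do not provide a
bijection.

\subsection{Sets of representatives}

We say that a class $\mathcal{C}$ is \emph{essentially small} if there is a
set $C$ such that every $a \in \mathcal{C}$ is equinumerous with an element of
$C$. In that case $|a| = \{ c \in C \mid c \approx a \}$ is a cardinality
operation on $\mathcal{C}$. Double complement provides a partial converse.

\begin{lemma}[DCom]\label{small}
Suppose that there is a cardinality operation on $\mathcal{C}$ and a set $S
\subseteq \mathcal{C}$ such that $\lnot \lnot \exists c \in S.\ a \approx c$
for every $a \in \mathcal{C}$. Then $\mathcal{C}$ is essentially small.
\end{lemma}
\begin{proof}
Let $T = \{ |c| \mid c \in S \}$. For every $a \in \mathcal{C}$ we have $|a|
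\in T^{\lnot \lnot}$. By DCom and Separation, $Z = \{ |a| \mid a \in
\mathcal{C} \}$ is a set. Collection gives a set $C$ such that every $z \in Z$
is $|c|$ for some $c \in C \cap \mathcal{C}$. Thus for each $a \in
\mathcal{C}$ there is $c \in C \cap \mathcal{C}$ with $|a| = |c|$, and hence
$a \approx c$.
\end{proof}

Let SR (for ``set of representatives'') be the sentence stating that the class
of 2-bounded sets is essentially small.

\begin{corollary}[DCom]\label{reduction}
If there is a cardinality operation on the 2-bounded sets, then SR holds.
\end{corollary}
\begin{proof}
We apply Lemma \ref{small} with $S = \{ 0, 1, 2 \}$. Let $a$ be 2-bounded. The
statement to be proved about $a$ is a negation, so we may use finitely many
instances of excluded middle. If $a$ is not inhabited, then $a = 0$. Otherwise
take $x \in a$. If there is $y \in a$ with $y \neq x$, then $a = \{ x, y \}
\approx 2$. If there is not, then decidability of equality gives $a = \{ x \}
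\approx 1$.
\end{proof}

A small amount of choice makes SR true.

\begin{thm}\label{wisc}
WISC implies SR. Hence it implies that a cardinality operation on the
2-bounded sets is definable from a parameter.
\end{thm}
\begin{proof}
Apply WISC to each $p \in \Pow(1)$ and collect the resulting sets $W$. Let $u$
be the union of the domains of all surjections in these sets.

Let $a$ be 2-bounded and let $p = \{ x \in 1 \mid a \mbox{ is inhabited} \}$.
The constant map from $a$ to $p$ is a surjection. So there are $Y \subseteq u$
and $h : Y \to a$ such that $Y$ is inhabited if $a$ is. Define a partial
function from $Y \times 2$ to $a$ as follows. It sends $(v, 0)$ to $h(v)$, and
it sends $(v, 1)$ to the element of $a$ different from $h(v)$, if there is
one. Such an element is unique, as $a$ is 2-bounded.

This partial function is onto. Indeed, if $y \in a$, then there is some $v \in
Y$, and either $y = h(v)$ or $y \neq h(v)$. So $a$ is equinumerous with the
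set of its fibers, and we can take $C = \Pow(\Pow(u \times 2))$.
\end{proof}

\subsection{Excluded middle}

For the class of all sets, Lemma \ref{small} has a stronger consequence. We
form a quotient which collapses when a given formula holds, as in Diaconescu's
theorem \cite{Dia75}, and then run Cantor's diagonal argument with this
formula in place of falsity.

\begin{thm}[DCom]\label{em}
If there is a cardinality operation on all sets, then $\phi \lor \lnot \phi$
holds for every formula $\phi$.
\end{thm}
\begin{proof}
It suffices to derive $\phi$ from $\lnot \lnot \phi$, for every $\phi$. By
Lemma \ref{small} with $S = \{ 1 \}$, there is a set $C$ such that every $a$
with $\lnot \lnot\, a \approx 1$ is equinumerous with an element of $C$. Let
$b = \Pow(\bigcup C)$ and let $a$ be the quotient of $b$ by the equivalence
relation
\[
Y \sim Y' \quad \leftrightarrow \quad Y = Y' \lor \phi.
\]
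Write $[Y]$ for the class of $Y$. Since $\phi$ implies $a \approx 1$, the
assumption $\lnot \lnot \phi$ gives $c \in C$ and a bijection $f : c \to a$.
Put
\[
Z = \{ x \in c \mid \forall Y \in b.\ ((f(x) = [Y] \land x \in Y) \to \phi) \}.
\]
Then $Z \in b$, so there is $x \in c$ with $f(x) = [Z]$. Taking $Y = Z$ in the
definition shows that $x \in Z$ implies $\phi$.

We claim that $x \in Z$. Suppose $f(x) = [Y]$ and $x \in Y$. Then $Y \sim Z$,
so either $\phi$ holds or $Y = Z$. In the latter case $x \in Z$, so $\phi$
holds again. This proves the claim, and $\phi$ follows.
\end{proof}

The set $a$ in this proof need not have decidable equality, so the argument
says nothing about 2-bounded sets. For these we construct a model of DCom in
which SR fails.

\section{Pairs}\label{pairs}

From now on the metatheory is classical. We start from a countable transitive
model of ZFC $+$ $V = L$, which we denote by $L$. As is usual in forcing, the
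argument can be applied to finite fragments, so that the final theorems need
only the consistency of ZF.

\subsection{The generic extension}

In $L$, let $K$ be the class of infinite successor cardinals. Split it into
the proper classes
\[
K_n = \{ \aleph_{\delta + n + 1} \mid \delta \mbox{ is zero or a limit
ordinal} \}, \qquad n \in \omega,
\]
and let $K_{<n} = \bigcup_{m < n} K_m$.

We use the Easton product adding one Cohen subset to each $\kappa \in K$. A
\emph{condition} is a function $q$ with values in $2$, defined on a set of
pairs $(\kappa, \xi)$ with $\kappa \in K$ and $\xi < \kappa$, such that for
every regular $\mu$, fewer than $\mu$ of these pairs have $\kappa \leq \mu$.
Conditions are ordered by reverse inclusion. Let $G$ be generic over $L$ and
let $M = L[G]$. We need the following standard facts; see \cite{Eas70} and
\cite[Chapter 15]{Jec03}.

\begin{enumerate}[$\bullet$]
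\item The structure $(M, \in, G)$ satisfies ZFC, with the schemes extended to
formulas which mention $G$.
\item A sentence about $(M, \in, G)$ with parameters in $L$ is true if and
only if it is forced by a condition in $G$.
\item Every $\omega$-sequence in $M$ of elements of $L$ belongs to $L$. This
is because all cardinals in $K$ are uncountable, so the forcing is countably
closed.
\end{enumerate}

For $\kappa \in K$, let $x_\kappa : \kappa \to 2$ be the generic function at
the coordinate $\kappa$. We add functions from $\kappa$ to $2$ pointwise
modulo $2$, and write $0$ and $1$ for the constant functions. For $y : \kappa
\to 2$, put
\[
[y] = \{ y + d \mid d \in L,\ d : \kappa \to 2,\ d \mbox{ is eventually zero} \}.
\]
These are the classes of an equivalence relation, and $[y] \neq [y + 1]$. Our
pairs are
\[
P_\kappa = \{ [x_\kappa], [x_\kappa + 1] \}.
\]
Let $P$ be the class function $\kappa \mapsto P_\kappa$. It is definable from
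$G$, so $(M, \in, P)$ also satisfies ZFC with extended schemes. Unless we say
otherwise, we work inside this structure, and \emph{definable} means definable
in it. In particular, a definition may mention $P$ but may not mention $G$.

\subsection{Definable sets}

An \emph{$n$-sequence} is an $\omega$-sequence each of whose entries is an
ordinal or an element of $\bigcup P_\kappa$ for some $\kappa \in K_{<n}$. Let
$F_n$ be the class of all sets definable from an $n$-sequence.

As with ordinal definability \cite{MS71}, this can be expressed by a single
formula: $y \in F_n$ if there are $\alpha$ and an $n$-sequence $s \in
V_\alpha$ such that $y$ is definable from $s$ in $(V_\alpha, \in, P \cap
V_\alpha)$. Every set definable from an $n$-sequence satisfies this formula,
by reflection. Conversely, a set which satisfies it is definable from $s$,
$\alpha$ and the code of a formula, and these can be merged into one
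$n$-sequence.

\begin{definition}
Let $N$ be $2$ or $\omega$. A \emph{tower} of length $N$ is an increasing
sequence of classes $(T_n)_{n < N}$ such that:
\begin{enumerate}[(1)]
\item The relation $y \in T_n$ is definable without parameters.
\item Every set definable from finitely many ordinals and elements of $T_n$
belongs to $T_n$.
\item Every $\omega$-sequence of elements of $T_n$ belongs to $T_n$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{towers}
The sequence $(F_n)_{n < \omega}$ is a tower of length $\omega$, and $(F_0,
M)$ is a tower of length $2$.
\end{lemma}
\begin{proof}
The classes increase, and we have just verified (1). For (2), merge the
finitely many ordinals and $n$-sequences involved. For (3), let $y_i \in F_n$
for $i \in \omega$. Choose for each $i$ an ordinal $\alpha_i$, an $n$-sequence
$s_i$ and a formula witnessing this. All these data can be merged into one
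$n$-sequence, from which $(y_i)_{i \in \omega}$ is definable. The class $M$
satisfies (1)--(3) trivially.
\end{proof}

The next two lemmas say that the pairs indexed by $K_n$ are completely
available in $F_{n+1}$, but cannot be matched with each other in $F_n$.

\begin{lemma}\label{available}
If $\kappa \in K_n$, then every element of the transitive closure of $\{
P_\kappa \}$ belongs to $F_{n+1}$.
\end{lemma}
\begin{proof}
The set $P_\kappa$ is definable from $\kappa$. Each $y \in \bigcup P_\kappa$
is an entry of an $(n+1)$-sequence, and each element of $P_\kappa$ is $[y]$
for such a $y$. The remaining elements of the transitive closure are ordinals
and sets obtained from ordinals by pairing.
\end{proof}

\begin{lemma}\label{nobij}
If $\kappa$ and $\lambda$ are distinct elements of $K_n$, then no bijection
from $P_\kappa$ to $P_\lambda$ belongs to $F_n$.
\end{lemma}
\begin{proof}
Suppose that a bijection $f : P_\kappa \to P_\lambda$ is definable from an
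$n$-sequence $s$. Each entry of $s$ is an ordinal or has the form $x_\mu + d$
with $\mu \in K_{<n}$ and $d \in L$. Record, for each entry, which case holds
and the ordinal or the pair $(\mu, d)$. This gives an $\omega$-sequence $t$ of
elements of $L$, so $t \in L$. Let $X$ be the class function $\mu \mapsto
x_\mu$ restricted to $K_{<n}$. We can recover $s$ from $t$ and $X$. So there
is a formula $\theta$, which mentions only $\in$, $P$ and $X$, such that $f$
is the unique set satisfying $\theta(f, t)$.

Take $i \in \{ 0, 1 \}$ such that $f([x_\kappa]) = [x_\lambda + i]$. Some $q
\in G$ forces the following statement about the generic filter:
\[
\mbox{there is a unique $f$ with $\theta(f, t)$, and it maps $[x_\kappa]$ to
$[x_\lambda + i]$.}
\]
The domain of $q$ has fewer than $\kappa$ pairs with first coordinate
$\kappa$. Since $\kappa$ is regular in $L$, there is $\gamma < \kappa$ such
that $q$ is undefined at $(\kappa, \xi)$ for all $\xi \geq \gamma$.

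Let $\pi$ act on conditions by interchanging the values $0$ and $1$ at all
pairs $(\kappa, \xi)$ with $\xi \geq \gamma$. This is an automorphism of the
forcing, it is definable in $L$ from $\kappa$ and $\gamma$, and it fixes $q$.
Thus $G' = \pi[G]$ is generic, $q \in G'$ and $L[G'] = M$. The generic
functions $x'_\mu$ given by $G'$ satisfy
\[
x'_\mu = x_\mu \quad \mbox{for } \mu \neq \kappa, \qquad
[x'_\kappa] = [x_\kappa + 1], \qquad [x'_\kappa + 1] = [x_\kappa].
\]
Hence $G'$ gives the same classes $P$ and $X$ as $G$, and $\theta$ defines the
same function $f$. As $q \in G'$, we get $f([x_\kappa + 1]) = [x_\lambda + i]
= f([x_\kappa])$. So $f$ is not injective, a contradiction.
\end{proof}

\section{Semantics}\label{semantics}

We now associate a Kripke model with an arbitrary tower $(T_n)_{n < N}$. Its
nodes are the numbers $n < N$ in their usual order. In this section $k$, $m$
and $n$ range over nodes.

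\subsection{The definition of the model}

A \emph{name} is, by recursion, a set of pairs $(b, k)$, where $b$ is a name
and $k$ is a node. Such a pair says that $b$ becomes an element at the node
$k$. We write $b \in_n a$ if $(b, k) \in a$ for some $k \leq n$.

The domains $D_n$ are defined simultaneously, by recursion on names:
\[
a \in D_n \quad \mbox{iff} \quad a \in T_n, \mbox{ and } b \in D_m
\mbox{ whenever } m \geq n \mbox{ and } b \in_m a.
\]
As the tower is increasing, $D_n \subseteq D_m$ for $n \leq m$. Forcing at the
node $n$, for formulas with parameters in $D_n$, is given by the following
clauses.

\begin{enumerate}[$\bullet$]
\item $n \fo a \in b$ iff $n \fo a = c$ for some $c \in_n b$.
\item $n \fo a = b$ iff for all $m \geq n$, $c \in_m a$ implies $m \fo c \in
b$, and $c \in_m b$ implies $m \fo c \in a$.
\item No node forces $\bot$.
\item $n \fo \phi \land \psi$ iff $n \fo \phi$ and $n \fo \psi$.
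\item $n \fo \phi \lor \psi$ iff $n \fo \phi$ or $n \fo \psi$.
\item $n \fo \phi \to \psi$ iff for all $m \geq n$, $m \fo \phi$ implies $m
\fo \psi$.
\item $n \fo \exists x.\ \phi(x)$ iff $n \fo \phi(a)$ for some $a \in D_n$.
\item $n \fo \forall x.\ \phi(x)$ iff $m \fo \phi(a)$ for all $m \geq n$ and
$a \in D_m$.
\end{enumerate}

\subsection{Properties of the model}

The atomic clauses do not mention the tower. They are the clauses of the full
Kripke model \cite{Gra79,HL16}, and the usual inductions on names show that
forced equality is an equivalence relation which respects membership. By
induction on formulas, forcing persists to later nodes and respects forced
equality. So we have a Kripke model for intuitionistic logic with equality.

By clause (1) in the definition of a tower, the relation $a \in D_n$ is
definable without parameters. So is the forcing relation for each fixed
formula.

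The \emph{value} of a name is obtained by forgetting the nodes:
\[
\val(a) = \{ \val(b) \mid (b, k) \in a \mbox{ for some } k \}.
\]
Let $\rk(a)$ be the rank of $\val(a)$. By induction on $\alpha$, the names
with $\rk(a) < \alpha$ form a set.

\begin{lemma}\label{value}
Let $a, b \in D_n$. If $n \fo a = b$, then $\val(a) = \val(b)$. If $n \fo a
\in b$, then $\val(a) \in \val(b)$. If $n \fo a \subseteq b$, then $\val(a)
\subseteq \val(b)$.
\end{lemma}
\begin{proof}
We prove the first claim for all $n$, by induction on the larger of $\rk(a)$
and $\rk(b)$. Let $(c, k) \in a$ and $m = \max(k, n)$. Then $m \fo c \in b$,
so $m \fo c = d$ for some $d \in_m b$. The inductive hypothesis gives $\val(c)
= \val(d) \in \val(b)$. Thus $\val(a) \subseteq \val(b)$, and the other
inclusion is symmetric.

The second claim follows directly from the first. For the third, let $c$ and
$m$ be as above. Then $c \in D_m$ and $m \fo c \in a$, so $m \fo c \in b$ and
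the second claim applies.
\end{proof}

\begin{lemma}\label{bound}
For every ordinal $\alpha$ there is $R_\alpha \in D_0$ such that $n \fo c \in
R_\alpha$ whenever $c \in D_n$ and $\rk(c) < \alpha$.
\end{lemma}
\begin{proof}
Let $R_\alpha = \{ (c, k) \mid c \in D_k,\ \rk(c) < \alpha \}$. This name is
definable from $\alpha$, so it is in $T_0$. If $c \in_m R_\alpha$, then $c \in
D_k \subseteq D_m$ for some $k \leq m$. Hence $R_\alpha \in D_0$. The required
property is clear from the definition.
\end{proof}

For a set $y$, let $\check{y} = \{ (\check{z}, 0) \mid z \in y \}$.

\begin{lemma}\label{check}
If the transitive closure of $\{ y \}$ is included in $T_n$, then $\check{y}
\in D_n$. If $\check{y}, \check{z} \in D_n$ and $y \neq z$, then $n \fo
\check{y} \neq \check{z}$.
\end{lemma}
\begin{proof}
The first claim follows by induction on $y$, as $\check{y}$ is definable from
$y$. The second follows from Lemma \ref{value}, as $\val(\check{y}) = y$.
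\end{proof}

\subsection{Soundness}

\begin{thm}\label{soundness}
For any tower, every node forces the axioms of IZF, DCom and RDC.
\end{thm}
\begin{proof}
Fix a node $n$. All parameters below are in $D_n$.
\begin{enumerate}[$\bullet$]
\item \ax{Extensionality} Suppose $n \fo \forall x.\ (x \in a \leftrightarrow
x \in b)$. If $m \geq n$ and $c \in_m a$, then $c \in D_m$ and $m \fo c \in
a$, so $m \fo c \in b$. The same holds with $a$ and $b$ interchanged. Hence $n
\fo a = b$.

\item \ax{Separation} Given $a$ and $\phi$, let
\[
s = \{ (b, m) \mid m \geq n,\ b \in_m a,\ m \fo \phi(b) \}.
\]
This name is definable from $n$, $a$ and the parameters of $\phi$, so it is in
$T_n$. Since $b \in_m s$ implies $b \in_m a$, we get $s \in D_n$. By
persistence, for $m \geq n$ we have $b \in_m s$ iff $b \in_m a$ and $m \fo
\phi(b)$. As forcing respects equality, $n \fo \forall x.\ (x \in s
\leftrightarrow x \in a \land \phi(x))$.

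\item \ax{Pairing, Union, Power Set} By Separation, it is enough to find a set
which includes the required one. Let $\alpha$ exceed $\rk(a)$ for each
parameter $a$. Suppose that $m \geq n$ forces $c \in D_m$ to be equal to a
parameter, an element of an element of a parameter, or a subset of a
parameter. Then $\rk(c) < \alpha$ by Lemma \ref{value}, so $m \fo c \in
R_\alpha$ by Lemma \ref{bound}.

\item \ax{DCom} Suppose $m \geq n$ and $m \fo \lnot \lnot\, c \in a$. Some
node $k \geq m$ forces $c \in a$, so $\rk(c) < \rk(a)$ by Lemma \ref{value}.
Hence $m \fo c \in R_{\rk(a)}$, and Separation applies.

\item \ax{Infinity} By Lemma \ref{check}, $\check{\omega} \in D_0$. Its
elements at each node are, up to forced equality, the names $\check{\jmath}$
for $j \in \omega$. The name $\check{0}$ is forced to be empty, and the name
of $j + 1$ is forced to be the successor of $\check{\jmath}$. So
$\check{\omega}$ is forced to be the least inductive set.

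\item \ax{Collection} Suppose $n \fo \forall x \in a.\ \exists y.\ \phi(x,
y)$. For all $m \geq n$ and $b \in_m a$ there is $c \in D_m$ with $m \fo
\phi(b, c)$. By Collection in $(M, \in, P)$, there is one ordinal $\alpha$
such that $c$ can always be taken with $\rk(c) < \alpha$. Then $n \fo \forall
x \in a.\ \exists y \in R_\alpha.\ \phi(x, y)$.

\item \ax{$\in$-Induction} Suppose that $n$ forces the premise. We show by
induction on $\rk(a)$ that $m \fo \phi(a)$ for all $m \geq n$ and $a \in D_m$.
If $k \geq m$ and $k \fo b \in a$, then $k \fo b = c$ for some $c \in_k a$. We
have $c \in D_k$, so the inductive hypothesis gives $k \fo \phi(c)$, and hence
$k \fo \phi(b)$. Thus $m \fo \forall x \in a.\ \phi(x)$, and the premise gives
$m \fo \phi(a)$.

\item \ax{RDC} Suppose that $n$ forces the premises. By RDC in $(M, \in, P)$,
there is a sequence $(a_j)_{j \in \omega}$ in $D_n$ such that $a_0 = a$ and $n
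\fo \phi(a_j) \land \psi(a_j, a_{j+1})$ for all $j$. This sequence is in
$T_n$, by clause (3) in the definition of a tower. For $b, c \in D_n$, put
\[
up(b, c) = \{ (b, 0), (c, 0) \}, \qquad op(b, c) = up(up(b, b), up(b, c)).
\]
These names are in $D_n$, and $n$ forces them to be the unordered and the
ordered pair of $b$ and $c$. The name $f = \{ (op(\check{\jmath}, a_j), 0)
\mid j \in \omega \}$ is definable from the sequence, so it is in $T_n$, and
therefore in $D_n$. The natural numbers at every node are the names
$\check{\jmath}$, and these are forced to be distinct. By persistence, $n$
forces that $f$ is a function with the required properties. \qedhere
\end{enumerate}
\end{proof}

\section{Undefinability}\label{undefinability}

It remains to refute SR in the models given by Lemma \ref{towers}.

\begin{lemma}\label{failure}
Consider the model of either of the towers $(F_n)_{n < \omega}$ and $(F_0,
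M)$. If $n + 1 < N$, then $n$ does not force SR.
\end{lemma}
\begin{proof}
In both cases $T_n = F_n$ and $F_{n+1} \subseteq T_{n+1}$. For $\kappa \in
K_n$, let
\[
a_\kappa = \{ (\check{y}, n + 1) \mid y \in P_\kappa \}.
\]
This name is definable from $\kappa$ and $n$. It has no elements at the node
$n$. At each later node $m$ it has the two elements $\check{y}$, which are in
$D_m$ and are forced to be distinct, by Lemmas \ref{available} and
\ref{check}. Therefore $a_\kappa \in D_n$, and $n$ forces that $a_\kappa$ is
2-bounded.

Suppose that $n$ forces SR, with a witness $C \in D_n$. Then for each $\kappa
\in K_n$ the set
\[
C_\kappa = \{ c \mid c \in_n C,\ n \fo a_\kappa \approx c \}
\]
is non-empty. The map $\kappa \mapsto C_\kappa$ is definable from $C$, its
values are subsets of a fixed set, and $K_n$ is a proper class. So there are
distinct $\kappa, \lambda \in K_n$ with $C_\kappa = C_\lambda$. By Theorem
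\ref{soundness}, $\approx$ is forced to be an equivalence relation, so $n \fo
a_\kappa \approx a_\lambda$. Take $g \in D_n$ such that $n$ forces $g$ to be a
bijection from $a_\kappa$ to $a_\lambda$, and let
\[
f = \{ (y, z) \in P_\kappa \times P_\lambda \mid n + 1 \fo g(\check{y}) =
\check{z} \}.
\]
At the node $n + 1$, each element of $a_\kappa$ is forced to equal $\check{y}$
for exactly one $y \in P_\kappa$, and likewise for $a_\lambda$. Hence $f$ is a
bijection from $P_\kappa$ to $P_\lambda$. But $f$ is definable from $g \in
F_n$ and ordinals, so $f \in F_n$. This contradicts Lemma \ref{nobij}.
\end{proof}

\begin{thm}\label{main}
Suppose that ZF is consistent.
\begin{enumerate}[(1)]
\item The theory IZF $+$ RDC $+$ DCom $+$ $\lnot$SR is consistent, and it
proves $\lnot \Card_\chi$ for every formula $\chi$.
\item The theory IZF $+$ RDC $+$ DCom $+$ $\lnot \lnot$AC does not prove SR,
and it does not prove $\Card_\chi$ for any formula $\chi$.
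\end{enumerate}
In particular, cardinality is not definable in IZF, even on the 2-bounded sets
and even with parameters.
\end{thm}
\begin{proof}
By Corollary \ref{reduction}, IZF $+$ DCom proves $\Card_\chi \to \mathrm{SR}$
for every $\chi$. So only the claims about SR need proof. By Theorem
\ref{soundness}, both of our models satisfy IZF $+$ RDC $+$ DCom.

In the model of $(F_n)_{n < \omega}$, no node forces SR, by Lemma
\ref{failure}. Hence $0 \fo \lnot \mathrm{SR}$, which proves (1).

In the model of $(F_0, M)$, the node $0$ does not force SR, by the same lemma.
The node $1$ is maximal and $D_1$ is the class of all names. By induction on
names, $1 \fo a = b$ iff $\val(a) = \val(b)$, and $1 \fo a \in b$ iff $\val(a)
\in \val(b)$. Every set is the value of a name, so $1$ forces exactly the
sentences true in $(M, \in)$. These include AC, so $0 \fo \lnot \lnot
\mathrm{AC}$, which proves (2).
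\end{proof}

\begin{corollary}
If ZF is consistent, then IZF$^\#$ is not conservative over IZF, and IZF$^\#$
$+$ RDC is not conservative over IZF $+$ RDC.
\end{corollary}
\begin{proof}
The sentence DCom $\to$ SR does not contain the new symbol. It is provable in
IZF$^\#$ by Corollary \ref{reduction}, and it is not provable in IZF $+$ RDC
by Theorem \ref{main}.
\end{proof}

\begin{corollary}
If ZF is consistent, then IZF $+$ RDC $+$ $\lnot \lnot$AC does not prove WISC.
\end{corollary}
\begin{proof}
Combine Theorem \ref{wisc} with Theorem \ref{main}(2).
\end{proof}

\section{Conclusion}

We have shown that IZF cannot define cardinal numbers. Classically, either
Choice or Foundation is enough for a definition. Intuitionistically,
$\in$-induction and dependent choice together are not enough, even for sets
with decidable equality and at most two elements. The result passes to every
subtheory of IZF, including CZF. It also rules out any general replacement for
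Scott's trick, since a method which assigns complete invariants to all
definable equivalence relations would apply to equinumerosity.

The obstruction concerns the number of isomorphism types and not the size of
the sets. On any class with a set of representatives, such as the class of
quotients of subsets of a fixed set, cardinals are available and can be used
as usual. Beyond such classes, a development in IZF which writes $|a|$ for a
set, and uses it in Separation or Collection, may be relying on an additional
axiom.

\begin{thebibliography}{Gau67}

\bibitem[Bla83]{Bla83}
A.~Blass.
\newblock Cohomology detects failures of the axiom of choice.
\newblock {\em Transactions of the American Mathematical Society},
279:257--269, 1983.

\bibitem[BM08]{BM08}
B.~van den Berg and I.~Moerdijk.
\newblock Aspects of predicative algebraic set theory I: Exact completion.
\newblock {\em Annals of Pure and Applied Logic}, 156:123--159, 2008.

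\bibitem[BM14]{BM14}
B.~van den Berg and I.~Moerdijk.
\newblock The axiom of multiple choice and models for constructive set theory.
\newblock {\em Journal of Mathematical Logic}, 14(1), 2014.

\bibitem[Dia75]{Dia75}
R.~Diaconescu.
\newblock Axiom of choice and complementation.
\newblock {\em Proceedings of the American Mathematical Society}, 51:176--178,
1975.

\bibitem[Eas70]{Eas70}
W.~B. Easton.
\newblock Powers of regular cardinals.
\newblock Ph.D. thesis, Princeton University, 1964. Published in part in
{\em Annals of Mathematical Logic}, 1:139--178, 1970.

\bibitem[Gau67]{Gau67}
R.~J. Gauntt.
\newblock Undefinability of cardinality.
\newblock In {\em Lecture Notes of the Summer Institute on Axiomatic Set
Theory}, UCLA, 1967.

\bibitem[Gra79]{Gra79}
R.~J. Grayson.
\newblock Heyting-valued models for intuitionistic set theory.
\newblock In {\em Applications of Sheaves}, Lecture Notes in Mathematics 753,
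pages 402--414. Springer, 1979.

\bibitem[HL16]{HL16}
M.~Hendtlass and R.~Lubarsky.
\newblock Separating fragments of WLEM, LPO, and MP.
\newblock {\em Journal of Symbolic Logic}, 81:1315--1343, 2016.

\bibitem[Jec03]{Jec03}
T.~Jech.
\newblock {\em Set Theory}.
\newblock Springer, third edition, 2003.

\bibitem[JH26]{JH26}
H.~Jeon and J.~E. Hanson.
\newblock The axiom of double complement and its opposites.
\newblock arXiv:2606.00861, 2026.

\bibitem[Kar14]{Kar14}
A.~Karagila.
\newblock Embedding orders into the cardinals with $\mathrm{DC}_\kappa$.
\newblock {\em Fundamenta Mathematicae}, 226:143--156, 2014.

\bibitem[L\'ev69]{Lev69}
A.~L\'evy.
\newblock The definability of cardinal numbers.
\newblock In {\em Foundations of Mathematics: Symposium Papers Commemorating
the Sixtieth Birthday of Kurt G\"odel}, pages 15--38. Springer, 1969.

\bibitem[MS71]{MS71}
J.~Myhill and D.~Scott.
\newblock Ordinal definability.
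\newblock In {\em Axiomatic Set Theory}, Proceedings of Symposia in Pure
Mathematics 13, Part 1, pages 271--278. American Mathematical Society, 1971.

\bibitem[Pow75]{Pow75}
W.~C. Powell.
\newblock Extending G\"odel's negative interpretation to ZF.
\newblock {\em Journal of Symbolic Logic}, 40:221--229, 1975.

\bibitem[Sco55]{Sco55}
D.~Scott.
\newblock Definitions by abstraction in axiomatic set theory.
\newblock {\em Bulletin of the American Mathematical Society}, 61:442, 1955.

\end{thebibliography}

\end{document}
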